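\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{\bf Surfaces with Large Total Milnor Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The total Milnor number of a surface of degree $d$ in $\PP^3$ with only rational double points is at most $\frac23 d^3$, and known examples reach about $\frac12 d^3$. We raise the lower bound to $\frac{7}{12}d^3-O(d^2)$, using a product of three Chebyshev polynomials. For quintics we show that the maximum is $44$. It is attained by a surface with eleven $A_4$ points, which also settles the maximal number of such points on a quintic. For sextics we show that the maximum is $84$ or $85$.
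\end{abstract}

\section{Introduction}

The rational double points are the complex surface singularities with local equations
\begin{gather*}
A_k:\ xy+z^{k+1}, \qquad D_k:\ x^2+y^2z+z^{k-1},\\
E_6:\ x^2+y^3+z^4, \qquad E_7:\ x^2+y^3+yz^3,\qquad E_8:\ x^2+y^3+z^5.
\end{gather*}
The subscript is the Milnor number of the singularity. It also counts the exceptional curves in the minimal resolution, see \cite{durfee}. For a surface $X\subset\PP^3$ with isolated singularities, the \emph{total Milnor number} $\mu(X)$ is the sum of the Milnor numbers of all singular points. Our subject is the number
\[
M(d)\,=\,\max\,\{\,\mu(X)\,:\,X\subset\PP^3\text{ has degree $d$ and only rational double points}\,\},\qquad d\geq 3.
\]
The restriction on the singularities matters, since the cone over a smooth plane curve has $\mu(X)=(d-1)^3$. The question of the maximal total Milnor number is discussed in the monograph of Catanese et al.\ \cite{catanese}, where one finds the two bounds
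\begin{equation}\label{eq:known}
\frac{d(d-1)^2}{2}\;\leq\; M(d)\;\leq\;\frac{d(d-1)^2}{2}+\binom{d-1}{3}.
\end{equation}
The lower bound comes from surfaces with $\binom d2$ points of type $A_{d-1}$. The upper bound comes from Hodge theory. The two sides grow like $\frac12d^3$ and $\frac23d^3$.

The upper bound is attained for $d=3$ and $d=4$, see for instance \cite{katonaruki}. The first open case is $d=5$. Endra\ss, Persson and Stevens \cite{eps} ask which collections of rational double points fit on a quintic. They observe that five $E_8$ points give $\mu=40$, short of the bound $44$. There is a similar gap in the table of Labs \cite[Table 1]{labs}, according to which the maximal number of $A_4$ points on a quintic is $10$ or $11$. We close both gaps with the quintic
\begin{equation}\label{eq:quintic}
\prod_{\zeta^5=1}\,(x_0+\zeta x_1+\zeta^2x_2+\zeta^3x_3)\;=\;x_0^5 .
\end{equation}

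This surface belongs to a family which exists in every degree. Let $f\in\CC[t]$ have degree $d$, and consider the equation
\begin{equation}\label{eq:norm}
f(t_1)\,f(t_2)\,f(t_3)\;=\;1.
\end{equation}
It has degree $3d$ in $t_1,t_2,t_3$, but only degree $d$ in their elementary symmetric functions. In these coordinates it defines a surface $X_f\subset\PP^3$, which we call the \emph{norm surface} of $f$. The singularities of $X_f$ at infinity already account for the lower bound in \eqref{eq:known}. Further singularities come from triples of critical values of $f$ with product one. The quintic \eqref{eq:quintic} is obtained from $f=1+t^5$. In large degree the right choice is the Chebyshev polynomial $T_d$. Its critical values are $\pm1$, so about half of all triples contribute. This gives
\begin{equation}\label{eq:main}
M(d)\;\geq\;\frac{d(d-1)^2}{2}+\frac12\binom{d-1}{3}\;=\;\frac{7}{12}\,d^3-O(d^2).
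\end{equation}
In every degree, this removes at least half of the gap in \eqref{eq:known}. Table \ref{tab:bounds} lists the first cases.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc|c}
$d$ & 3 & 4 & 5 & 6 & 7 & 8 & $d\to\infty$\\ \hline
lower bound in \eqref{eq:known} & 6 & 18 & 40 & 75 & 126 & 196 & $\frac12d^3$\\[2pt]
this paper & 6 & 19 & 44 & 84 & 136 & 215 & $\frac7{12}d^3$\\[2pt]
upper bound in \eqref{eq:known} & 6 & 19 & 44 & 85 & 146 & 231 & $\frac23d^3$
\end{tabular}
\caption{Bounds for the maximal total Milnor number $M(d)$.}
\label{tab:bounds}
\end{table}

\paragraph{Related work.} Making a surface singular by equating a product of linear forms to a power is an old idea, which goes back to Rohn; see the account in \cite{labs}. The use of Chebyshev polynomials to place many critical points on few levels is due to Chmutov \cite{chmutov}, who obtained about $\frac5{12}d^3$ nodes. Labs \cite{labs} adapted this to get about $\frac{3j+2}{6j(j+1)}d^3$ points of type $A_j$, and Escudero \cite{escudero} gives recent refinements. These three constructions have the form $P(x,y)+Q(z)=0$, where $P$ has nondegenerate critical points. A level curve of $P$ has at most $\binom d2$ nodes, so the singularities of such an affine surface cannot exceed the lower bound in \eqref{eq:known}. To our knowledge, no larger leading coefficient than $\frac12$ has appeared in the literature. General upper bounds are due to Varchenko \cite{varchenko} and Miyaoka \cite{miyaoka}. For quintics, Borisov and Rito \cite{borisovrito} recently found $18$ cusps, and Sch\"utt \cite{schuett} found a surface with four $A_9$ points whose resolution has maximal Picard number. Both examples have $\mu=36$. Our local computation rests on power sums written in elementary symmetric functions. Their Jacobian rings are well known as the cohomology rings of Grassmannians, see Gepner \cite{gepner}.

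\paragraph{Contributions and outline.} Section \ref{sec:2} recalls the proof of \eqref{eq:known} and interprets the gap as the number of critical points of a product of linear forms. Section \ref{sec:3} determines all singularities of a norm surface (Theorem \ref{thm:norm}). In Section \ref{sec:4} we prove \eqref{eq:main} (Theorem \ref{thm:cheb}), and we show that no choice of $f$ gives a larger constant than $\frac7{12}$ (Theorem \ref{thm:optimal}). Section \ref{sec:5} treats low degrees. We prove that $M(5)=44$ and that the maximal number of $A_4$ points on a quintic is eleven (Theorem \ref{thm:quintic}). We also construct a sextic with total Milnor number $84$ (Theorem \ref{thm:sextic}). Section \ref{sec:6} draws consequences for Picard numbers. The exact value of $M(d)$ for $d\geq6$ is not determined here, and neither is its leading coefficient.

\section{Products of linear forms}\label{sec:2}

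This section collects two known facts, with short proofs. The first is the upper bound in \eqref{eq:known}. We write $\rho(Y)$ for the Picard number of a smooth projective surface $Y$.

\begin{proposition}\label{prop:hodge}
Let $X\subset\PP^3$ be a surface of degree $d\geq3$ with only rational double points, and let $Y\to X$ be its minimal resolution. Then
\[
\mu(X)+1\;\leq\;\rho(Y)\;\leq\;h^{1,1}(Y)\;=\;\frac{d(d-1)^2}{2}+\binom{d-1}{3}+1 .
\]
\end{proposition}

\begin{proof}
The $\mu(X)$ exceptional curves have a negative definite intersection matrix, and they are orthogonal to the hyperplane class. This gives the first inequality. The second holds for any smooth projective surface. Since the singularities are rational and the resolution is crepant, we have $q(Y)=0$, $p_g(Y)=\binom{d-1}3$ and $K_Y^2=d(d-4)^2$. By Noether's formula, $Y$ has Euler number $d^3-4d^2+6d$. Subtracting $2+2p_g(Y)$ gives $h^{1,1}(Y)=(2d^3-6d^2+7d)/3$, which is the stated number.
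\end{proof}

All our surfaces come from pencils of the following kind. Let $\ell_0,\ldots,\ell_d$ be linear forms on $\PP^3$ in \emph{general position}, by which we mean that any four of them are linearly independent. Let $D$ be the union of the corresponding planes. We set
\[
F\,=\,\frac{\ell_1\cdots\ell_d}{\ell_0^d}\,:\ \PP^3\setminus D\longrightarrow\CC\setminus\{0\},\qquad
X_\lambda\,=\,\{\ell_1\cdots\ell_d=\lambda\,\ell_0^d\}\quad\text{for }\lambda\neq0 .
\]
The count in the next statement is a special case of \cite{orlikterao}. Our proof follows \cite{chks}.

\begin{proposition}\label{prop:pencil}
The singularities of $X_\lambda$ on the plane $\ell_0=0$ are $\binom d2$ points of type $A_{d-1}$. Its other singularities are the critical points of $F$ with value $\lambda$. The function $F$ has finitely many critical points, and their Milnor numbers add up to $\binom{d-1}{3}$.
\end{proposition}

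\begin{proof}
At a point of $X_\lambda$ with $\ell_0=0$, exactly one or two of the forms $\ell_1,\ldots,\ell_d$ vanish. By general position, the local equation is $x=z^d$ in the first case, and $xy=z^d$ in the second. The second case occurs once for each pair of forms. The points of $X_\lambda$ with $\ell_0\neq0$ make up the level set $F=\lambda$ in $\PP^3\setminus D$. This proves the first two claims.

The divisor $D$ has simple normal crossings, and $d\log F$ is a section of the vector bundle $\Omega^1_{\PP^3}(\log D)$. Its residues are $1$ and $-d$, so it has no zeros on $D$. Its zero scheme is therefore a projective scheme which misses a plane. Hence it is finite, and its length is the top Chern number of the bundle. By the residue sequence, the total Chern class is $(1-h)^4(1-h)^{-(d+1)}$, where $h$ is the hyperplane class. The coefficient of $h^3$ is $\binom{d-1}{3}$. The local length at a zero is the Milnor number of $F$ at that point.
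\end{proof}

Every $X_\lambda$ has isolated singularities, so it is irreducible and normal. For general $\lambda$ it attains the lower bound in \eqref{eq:known}. The gap in \eqref{eq:known} is precisely the number of critical points of $F$. Our task is thus to choose the planes so that many critical points lie on one level, while remaining rational double points.

\begin{example}\label{ex:quartic}
For $d=4$, the function $F$ has a single critical point, and it is nondegenerate. If $\lambda$ is its value, then $X_\lambda$ has singularities $6A_3+A_1$. Hence $\mu(X_\lambda)=19=M(4)$.
\end{example}

\section{Norm surfaces}\label{sec:3}

Let $f=c\,(t-a_1)\cdots(t-a_d)$ be a polynomial of degree $d\geq3$ with distinct roots. We identify the point $(1:e_1:e_2:e_3)\in\PP^3$ with the monic cubic
\[
G(t)\,=\,t^3-e_1t^2+e_2t-e_3\,=\,(t-t_1)(t-t_2)(t-t_3).
\]
The left hand side of \eqref{eq:norm} then factors into $d$ affine-linear forms:
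\[
f(t_1)f(t_2)f(t_3)\;=\;c^3\prod_{j=1}^d\,(e_3-a_je_2+a_j^2e_1-a_j^3).
\]
Accordingly, the \emph{norm surface} of $f$ is
\[
X_f\,=\,\{c^3\ell_1\cdots\ell_d=x_0^d\}\subset\PP^3,\qquad\text{where}\quad\ell_j=x_3-a_jx_2+a_j^2x_1-a_j^3x_0 .
\]
By Vandermonde's determinant, $x_0,\ell_1,\ldots,\ell_d$ are in general position. So Proposition \ref{prop:pencil} applies, and it remains to locate the singular points with $x_0\neq0$.

We need some notation. Let $p_{m,k}(e_1,\ldots,e_k)$ be the power sum $y_1^m+\cdots+y_k^m$, written as a polynomial in the elementary symmetric functions of $y_1,\ldots,y_k$. It is weighted homogeneous of degree $m$ when $e_i$ has weight $i$. For $\xi\in\CC$, let $m(\xi)\geq1$ be the order of vanishing of $f-f(\xi)$ at $\xi$. Finally, let $c_1,\ldots,c_{d-1}$ be the roots of $f'$, listed with multiplicity, and set $v_i=f(c_i)$.

\begin{theorem}\label{thm:norm}
Let $G=\prod_s(t-\xi_s)^{k_s}$ be a point of $X_f$, where the $\xi_s$ are distinct. In suitable analytic coordinates, the equation of $X_f$ near $G$ is
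\begin{equation}\label{eq:local}
\sum_s\,p_{m(\xi_s),\,k_s}\;=\;0,
\end{equation}
where the summands depend on disjoint sets of variables. The point $G$ is singular if and only if $G$ divides $f'$. Moreover,
\begin{equation}\label{eq:count}
\mu(X_f)\;=\;\frac{d(d-1)^2}{2}\,+\,\#\{(i,j,k)\,:\,1\leq i<j<k\leq d-1,\ v_iv_jv_k=1\}.
\end{equation}
\end{theorem}

The proof uses the following standard computation, compare \cite{gepner}.

\begin{lemma}\label{lem:powersum}
If $1\leq m\leq k$, then the origin is not a critical point of $p_{m,k}$. If $m>k$, then it is an isolated critical point with Milnor number $\binom{m-1}{k}$.
\end{lemma}

\begin{proof}
Put $E(z)=1-e_1z+\cdots+(-1)^ke_kz^k$ and $1/E(z)=\sum_{n\geq0}h_nz^n$, with $h_n=0$ for $n<0$. Differentiating the identity $\sum_{m\geq1}p_{m,k}\,z^m/m=-\log E(z)$ gives
\[
\frac{\partial p_{m,k}}{\partial e_i}\;=\;(-1)^{i-1}\,m\,h_{m-i},\qquad i=1,\ldots,k .
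\]
If $m\leq k$, then the derivative with respect to $e_m$ is a nonzero constant. Suppose that $m>k$. At a critical point, the $k$ consecutive terms $h_{m-k},\ldots,h_{m-1}$ vanish. The $h_n$ satisfy a linear recurrence of order $k$, so all later terms vanish too. Then $1/E$ is a polynomial, which forces $E=1$. Thus the origin is the only critical point. The weighted B\'ezout theorem gives its Milnor number as $\prod_{i=1}^k(m-i)/i=\binom{m-1}{k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Since $G\in X_f$, we have $\prod_sf(\xi_s)^{k_s}=1$. In particular $f(\xi_s)\neq0$. On a small disc $\Delta_s$ around $\xi_s$ we choose a holomorphic coordinate $y$ such that
\[
\log\big(f(t)/f(\xi_s)\big)\;=\;y^{m(\xi_s)} .
\]
A monic cubic near $G$ has exactly $k_s$ roots in $\Delta_s$. Factoring it accordingly identifies a neighborhood of $G$ with the product of the symmetric powers $\mathrm{Sym}^{k_s}(\Delta_s)$. On the factor with index $s$, the elementary symmetric functions of the $y$-coordinates of the $k_s$ roots form a coordinate system. In these coordinates, the logarithm of \eqref{eq:norm} is \eqref{eq:local}.

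By Lemma \ref{lem:powersum}, the point $G$ is singular if and only if $m(\xi_s)-1\geq k_s$ for all $s$. This says that $G$ divides $f'$. Milnor numbers multiply under sums in disjoint variables, so the Milnor number at $G$ is $\prod_s\binom{m(\xi_s)-1}{k_s}$. This is the number of triples $i<j<k$ for which $G=(t-c_i)(t-c_j)(t-c_k)$. We sum over all $G\in X_f$ and add the contribution $\binom d2(d-1)$ of the points at infinity to obtain \eqref{eq:count}.
\end{proof}

To recognize non-examples we use the following criterion. If an isolated weighted homogeneous surface singularity in $\CC^3$ is a rational double point, then the sum of the weights exceeds the degree \cite[Section 4]{reid}. Two cases of \eqref{eq:local} will be needed:
\begin{enumerate}
\item[(R1)] If $(t-\xi)^3\in X_f$ and $m(\xi)\geq6$, then this point is singular, but not a rational double point. Indeed, the weights are $1,2,3$ and the degree is $m(\xi)$.
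\item[(R2)] If $(t-\xi_1)(t-\xi_2)(t-\xi_3)\in X_f$, with distinct $\xi_s$ and all $m(\xi_s)\geq3$, then the same conclusion holds. Indeed, the local equation is $\sum_sy_s^{m(\xi_s)}$, and $\sum_s1/m(\xi_s)\leq1$.
\end{enumerate}

\begin{example}\label{ex:fermat}
Let $f=1+t^d$ with $d\geq4$. All $v_i$ equal $1$, so $\mu(X_f)$ equals the upper bound in \eqref{eq:known}. The only singular point with $x_0\neq0$ is $G=t^3$, and its local equation is $p_{d,3}=0$. For $d=4$ we recover Example \ref{ex:quartic}. The case $d=5$ is the subject of Section \ref{sec:5-1}. For $d\geq6$, the point $G$ is not a rational double point by (R1).
\end{example}

\section{Chebyshev polynomials}\label{sec:4}

Example \ref{ex:fermat} shows that the critical values of $f$ cannot all be equal in large degree. The next best thing is to have two of them, forming a group under multiplication. This is what the Chebyshev polynomial $T_d$, defined by $T_d(\cos\theta)=\cos(d\theta)$, provides.

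\begin{theorem}\label{thm:cheb}
Let $d\geq3$. The singularities of the norm surface $X_{T_d}$ are $\binom d2$ points of type $A_{d-1}$ and $\nu_d$ nodes, where
\[
\nu_d\;=\;\frac12\binom{d-1}{3}\quad\text{for odd }d,\qquad\qquad
\nu_d\;=\;\frac12\binom{d-1}{3}+\frac{d-2}{4}\quad\text{for even }d .
\]
In particular, $M(d)\geq(d-1)(7d^2-11d+6)/12$, which is the inequality \eqref{eq:main}.
\end{theorem}

\begin{proof}
The polynomial $T_d$ has $d$ distinct roots. Its critical points are $c_i=\cos(i\pi/d)$ for $i=1,\ldots,d-1$. They satisfy $m(c_i)=2$ and $v_i=(-1)^i$. By Theorem \ref{thm:norm}, the singular points with $x_0\neq0$ correspond to the triples $i<j<k$ with even sum. Each has local equation $y_1^2+y_2^2+y_3^2$. Their number is
\[
\nu_d\;=\;\sum_{i<j<k}\frac{1+v_iv_jv_k}{2}\;=\;\frac12\binom{d-1}{3}+\frac\sigma2,
\]
where $\sigma$ is the coefficient of $z^3$ in $\prod_i(1+v_iz)$. For odd $d$, this product is $(1-z^2)^{(d-1)/2}$, so $\sigma=0$. For even $d$, it is $(1-z)(1-z^2)^{(d-2)/2}$, so $\sigma=(d-2)/2$. The points at infinity are described by Proposition \ref{prop:pencil}.
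\end{proof}

\begin{example}
For $d=4,5,6,7,8$ we find $\nu_d=1,2,6,10,19$. The quartic is again that of Example \ref{ex:quartic}. The octic has singularities $28A_7+19A_1$ and total Milnor number $215$.
\end{example}

Other polynomials can do better than $T_d$ in a given degree, as Example \ref{ex:fermat} suggests for $d=5$. They cannot improve the leading coefficient.

\begin{theorem}\label{thm:optimal}
Let $f$ have degree $d\geq3$ and distinct roots. If $X_f$ has only rational double points, then $\mu(X_f)\leq\frac7{12}d^3$.
\end{theorem}

\begin{proof}
For $v\in\CC$, let $n_v$ be the number of indices $i$ with $v_i=v$. Then $\sum_vn_v=d-1$. The number of triples in \eqref{eq:count} is at most $S/6$, where
\[
S\;=\;\sum_{uvw=1}n_un_vn_w
\]
and the sum runs over ordered triples of values. We claim that $S\leq\frac12d^3+3d^2$. This suffices, because then $\mu(X_f)\leq\frac12d(d-1)^2+\frac1{12}d^3+\frac12d^2\leq\frac7{12}d^3$.

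Choose $a$ such that $n=n_a$ is maximal. Since $u$ and $v$ determine $w$, we have $S\leq nd^2$. This proves the claim when $n\leq\frac d2+3$. From now on we assume that $n>\frac d2+3$.

We first show that $a^3\neq1$. Suppose otherwise. Then every monic cubic with roots in $f^{-1}(a)$ lies on $X_f$. By (R1), all $\xi\in f^{-1}(a)$ have $m(\xi)\leq5$. By (R2), at most two of them have $m(\xi)\geq3$. The numbers $m(\xi)$ add up to $d$ on this fiber. Hence
\[
n\;=\;\sum_{\xi\in f^{-1}(a)}(m(\xi)-1)\;=\;\frac d2+\sum_{\xi\in f^{-1}(a)}\Big(\frac{m(\xi)}2-1\Big)\;\leq\;\frac d2+3,
\]
a contradiction.

Put $r=d-1-n$ and $b=a^{-2}$. We have $r<n$ and $b\neq a$, so $n_b\leq r$. We split $S$ according to the number of entries of $(u,v,w)$ which equal $a$. There is no triple with three such entries. The triples with two contribute $3n^2n_b$. In a triple with exactly one, no entry equals $b$, since otherwise the remaining entry would be $a$. These triples contribute at most $3n(r-n_b)^2\leq3n^2(r-n_b)$. The other triples contribute at most $r^3$. Altogether,
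\[
S\;\leq\;3n^2r+r^3\;=\;\frac{(n+r)^3-(n-r)^3}{2}\;\leq\;\frac{d^3}{2}.\qedhere
\]
\end{proof}

\section{Quintics and sextics}\label{sec:5}

In degrees five and six we can put all, or all but one, of the critical points from Proposition \ref{prop:pencil} on a single level.

\subsection{Quintics}\label{sec:5-1}

\begin{theorem}\label{thm:quintic}
The quintic \eqref{eq:quintic} has exactly eleven singular points, all of type $A_4$. Hence $M(5)=44$. The maximal number of $A_4$ points on a quintic with isolated singularities is $11$.
\end{theorem}

\begin{proof}
Let $f=1+t^5=\prod_{\zeta^5=1}(1+\zeta t)$. Then
\[
f(t_1)f(t_2)f(t_3)\;=\;\prod_{\zeta^5=1}(1+\zeta e_1+\zeta^2e_2+\zeta^3e_3),
\]
so \eqref{eq:quintic} is the norm surface $X_f$. It has ten $A_4$ points on the plane $x_0=0$. The only monic cubic dividing $f'=5t^4$ is $t^3$, and it lies on $X_f$ because $f(0)=1$. By Theorem \ref{thm:norm}, this is the only other singular point, and its local equation is
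\begin{align*}
p_{5,3}\;&=\;e_1^5-5e_1^3e_2+5e_1e_2^2+5e_1^2e_3-5e_2e_3\\
&=\;e_1^5-5\,(e_2-e_1^2)(e_3-e_1e_2).
\end{align*}
This is an $A_4$ point. Hence $\mu(X_f)=44$, and $M(5)=44$ by Proposition \ref{prop:hodge}.

The same proposition excludes twelve $A_4$ points on a quintic with only rational double points. For arbitrary isolated singularities we use Varchenko's bound \cite{varchenko}, as in \cite{labs}. It states that the singularities of a surface of degree $d$ together have at most as many spectral numbers in an open interval of length one as $x^d+y^d+z^d$ does. The spectrum of $A_4$ is $\{\frac65,\frac75,\frac85,\frac95\}$. The spectrum of $x^5+y^5+z^5$ consists of the numbers $(i+j+k)/5$ with $1\leq i,j,k\leq4$. Of these, $10+12+12+10=44$ lie in the interval $(1,2)$. So there are at most $44/4=11$ points of type $A_4$.
\end{proof}

The quintic is defined over $\mathbb{Q}$. Expanding \eqref{eq:quintic} gives the equation
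\begin{align*}
x_1^5+x_2^5+x_3^5\,&-\,5\,(x_0^3x_2x_3+x_0x_1^3x_2+x_1x_2^3x_3+x_0x_1x_3^3)\\
&+\,5\,(x_0^2x_1^2x_3+x_0^2x_1x_2^2+x_0x_2^2x_3^2+x_1^2x_2x_3^2)\;=\;0 .
\end{align*}

\subsection{Sextics}

The Chebyshev sextic has total Milnor number $81$. We get closer to the upper bound $85$ by applying Proposition \ref{prop:pencil} directly, to six planes with dihedral symmetry. We use coordinates $(u:v:z:w)$ on $\PP^3$, and we let $K$ be a root of $K^2+6K+1$.

\begin{theorem}\label{thm:sextic}
The singularities of the sextic
\begin{equation}\label{eq:sextic}
16\,(u^3+z^3+w^3-3uzw)\,(v^3+Kz^3+K^{-1}w^3-3vzw)\;=\;(u+v)^6
\end{equation}
are fifteen points of type $A_5$ and three points of type $A_3$. Hence $M(6)\in\{84,85\}$.
\end{theorem}

\begin{proof}
Let $P$ and $Q$ be the two cubics in \eqref{eq:sextic}. The cubic $P$ is the product of the forms $\ell_s=u+sz+w/s$ with $s^3=1$. The cubic $Q$ is the product of the forms $\ell'_s=v+sz+w/s$ with $s^3=K$. With $\ell_0=(u+v)/2$, our surface is $PQ=4\ell_0^6$.

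We first check that these seven forms are in general position. The three forms $\ell_s$ vanish together only at $(0:1:0:0)$, where the other four do not vanish. The analogous statement holds for the three forms $\ell'_s$. For $r\neq s$, the line $\ell_r=\ell_s=0$ is given by $w=rsz$ and $u=-(r+s)z$. Likewise, $\ell'_{r'}=\ell'_{s'}=0$ is given by $w=r's'z$ and $v=-(r'+s')z$. These two lines are disjoint, because $(rs)^3=1\neq K^2=(r's')^3$. The first line meets $\ell_0=0$ in the point with $z=1$ and $v=r+s$. There, $\ell'_{s'}$ takes the value $(s'+r)(s'+s)/s'$, which is nonzero because $K\neq-1$. The same argument applies with the two cubics interchanged. This covers all quadruples of forms.

By Proposition \ref{prop:pencil}, there are fifteen $A_5$ points on $\ell_0=0$. We now work in the chart $u=1+t$, $v=1-t$, where $F=PQ$. The origin $t=z=w=0$ is a critical point of $F$ with value $1$. The Milnor numbers of all critical points of $F$ add up to $\binom53=10$. It therefore suffices to find three $A_3$ points on the level $F=4$.

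Put $p=zw$, $U=z^3+w^3$ and $V=Kz^3+K^{-1}w^3$. From $K+K^{-1}=-6$ and $(K-K^{-1})^2=32$ we obtain $(V-K^{-1}U)(KU-V)=32p^3$. Equivalently,
\begin{equation}\label{eq:relation}
2\Big(\frac{U+V}2\Big)^2-\Big(\frac{U-V}2\Big)^2+8p^3\;=\;0 .
\end{equation}
Over $p\neq0$, the map $(z,w)\mapsto(U,V,p)$ is an unramified triple cover of the surface \eqref{eq:relation}. Since $P=u^3-3up+U$ and $Q=v^3-3vp+V$, we may replace the coordinates $(t,p,U,V)$ by $(t,p,P,Q)$. We study the locus defined by \eqref{eq:relation} and $PQ=4$ near the point $(t,p,P,Q)=(0,-1,2,2)$. Substitute $P=2e^x$, $Q=2e^{-x}$ and $p=q-1$. Then
\[
\frac{U+V}2\,=\,2\cosh x-4-3t^2+3q,\qquad\frac{U-V}2\,=\,2\sinh x-6t-t^3+3tq ,
\]
and \eqref{eq:relation} becomes one equation in $t,x,q$. Write $x=t+y$, and give $t,y,q$ the weights $1,2,2$. Modulo terms of weight at least five, the three summands of \eqref{eq:relation} are
\begin{align*}
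2\Big(\frac{U+V}2\Big)^2\;&\equiv\;8-8x^2+24t^2-24q-\tfrac23t^4+2(3q-2t^2)^2,\\
-\Big(\frac{U-V}2\Big)^2\;&\equiv\;-(2x-6t)^2-\tfrac{16}3t^4+24t^2q,\\
8p^3\;&\equiv\;-8+24q-24q^2 .
\end{align*}
Their sum is $-12y^2-6q^2+2t^4$. The equation is therefore semi-quasihomogeneous with principal part of type $A_3$, so it defines an $A_3$ point. Its three preimages are the points we were looking for. The total Milnor number is $15\cdot5+3\cdot3=84$.
\end{proof}

\section{Picard numbers and open questions}\label{sec:6}

Surfaces whose Picard number equals $h^{1,1}$ are scarce, see Beauville's survey \cite{beauville}. Combining Proposition \ref{prop:hodge} with Theorems \ref{thm:cheb}, \ref{thm:quintic} and \ref{thm:sextic} gives the following.

\begin{corollary}\label{cor:picard}
The minimal resolution $Y_d$ of $X_{T_d}$ satisfies
\[
\liminf_{d\to\infty}\ \frac{\rho(Y_d)}{h^{1,1}(Y_d)}\;\geq\;\frac78 .
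\]
The minimal resolution of the quintic \eqref{eq:quintic} has $\rho=h^{1,1}=45$. That of the sextic \eqref{eq:sextic} has $\rho\geq85$ and $h^{1,1}=86$.
\end{corollary}

The lower bound in \eqref{eq:known} gives the ratio $\frac34$ in place of $\frac78$. Quintics whose resolution has Picard number $45$ are known from \cite{schuett,heijne}. The special feature of \eqref{eq:quintic} is that the hyperplane class and the exceptional curves already generate the N\'eron--Severi group up to finite index.

Two questions remain. The first is whether $M(6)$ equals $84$ or $85$. By Proposition \ref{prop:pencil}, the value $85$ would follow from six planes whose product has all its critical points on one level, each being a rational double point. The second concerns the leading coefficient. We have shown that
\[
\frac7{12}\;\leq\;\liminf_{d\to\infty}\frac{M(d)}{d^3}\;\leq\;\limsup_{d\to\infty}\frac{M(d)}{d^3}\;\leq\;\frac23 .
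\]
By Theorem \ref{thm:optimal}, a better lower bound cannot come from norm surfaces of polynomials. We do not know whether other arrangements of planes can provide one.

\small
\begin{thebibliography}{99}

\bibitem{beauville}
A.~Beauville. Some surfaces with maximal Picard number. \emph{J. \'Ec. polytech. Math.}, 1:101--116, 2014.

\bibitem{borisovrito}
L.~Borisov and C.~Rito. Quintic surfaces with 18 cusps. arXiv:2608.12305, 2026.

\bibitem{catanese}
F.~Catanese, in collaboration with Y.~Cho, S.~Coughlan, D.~Frapporti, M.~Kiermaier and A.~Verra, with appendices by M.~Kiermaier and S.~Kurz. Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces. arXiv:2206.05492.

\bibitem{chks}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels. The maximum likelihood degree. \emph{Amer. J. Math.}, 128:671--697, 2006.

\bibitem{chmutov}
S.~V. Chmutov. Examples of projective surfaces with many singularities. \emph{J. Algebraic Geom.}, 1:191--196, 1992.

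\bibitem{durfee}
A.~H. Durfee. Fifteen characterizations of rational double points and simple critical points. \emph{Enseign. Math. (2)}, 25:131--163, 1979.

\bibitem{eps}
S.~Endra\ss, U.~Persson and J.~Stevens. Surfaces with triple points. \emph{J. Algebraic Geom.}, 12:367--404, 2003.

\bibitem{escudero}
J.~G. Escudero. Some lower bounds for the maximal number of $A$-singularities in algebraic surfaces.~II. arXiv:2604.15060, 2026.

\bibitem{gepner}
D.~Gepner. Fusion rings and geometry. \emph{Comm. Math. Phys.}, 141:381--411, 1991.

\bibitem{heijne}
B.~Heijne. Picard numbers of complex Delsarte surfaces with only isolated ADE-singularities. arXiv:1212.5006, 2012.

\bibitem{katonaruki}
M.~Kato and I.~Naruki. Depth of rational double points on quartic surfaces. \emph{Proc. Japan Acad. Ser. A Math. Sci.}, 58:72--75, 1982.

\bibitem{labs}
O.~Labs. Dessins d'enfants and hypersurfaces with many $A_j$-singularities. \emph{J. London Math. Soc. (2)}, 74:607--622, 2006.

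\bibitem{miyaoka}
Y.~Miyaoka. The maximal number of quotient singularities on surfaces with given numerical invariants. \emph{Math. Ann.}, 268:159--171, 1984.

\bibitem{orlikterao}
P.~Orlik and H.~Terao. The number of critical points of a product of powers of linear functions. \emph{Invent. Math.}, 120:1--14, 1995.

\bibitem{reid}
M.~Reid. Young person's guide to canonical singularities. In \emph{Algebraic Geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1, pages 345--414. Amer. Math. Soc., 1987.

\bibitem{schuett}
M.~Sch\"utt. Quintic surfaces with maximum and other Picard numbers. \emph{J. Math. Soc. Japan}, 63:1187--1201, 2011.

\bibitem{varchenko}
A.~N. Varchenko. On the semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface. \emph{Soviet Math. Dokl.}, 27:735--739, 1983.

\end{thebibliography}

\end{document}
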